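# Duality for quasi-polynomials and Whittaker functions on metaplectic loop groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a duality formula for the quasi-polynomial generalisations of the nonsymmetric Macdonald polynomials, for all reduced irreducible root systems and all faces of the fundamental alcove. This solves a problem left open by Sahi, Stokman and Venkateswaran.

We then give the parameter $q$ of their theory an arithmetic meaning. Consider an unramified Whittaker function of shifted level $L$ on the $n$-fold cover of a $p$-adic loop group. For $L=n$ we show that it is a Weyl–Kac numerator in which the monomials are replaced by quasi-polynomials. For $L\mid n$ we evaluate it in terms of ordinary Macdonald polynomials. The resulting series is symmetric in the Satake parameters and the Gauss sums, and for $L=n$ it is the series of Cherednik's global spherical function. For $n\mid L$ we show that the Whittaker function is governed by a single eigenfunction of the Cherednik operators.

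## 1. Introduction

Nonsymmetric Macdonald polynomials are self-dual: the value of the normalised polynomial of degree $\lambda$ at the spectral point of degree $\mu$ is symmetric in $\lambda$ and $\mu$ [Ch1]. This symmetry underlies the Fourier analysis of the double affine Hecke algebra $\mathbb H$ and Cherednik's global spherical function [Ch2]. Sahi, Stokman and Venkateswaran [SSV] extended the polynomials to quasi-polynomials, whose exponents are real. They proved that the limit $q\to\infty$ yields Whittaker functions on metaplectic covers of reductive $p$-adic groups.

Two questions remain. No duality formula for the quasi-polynomials was known [SSV, §6.5], and the link with arithmetic was made only at $q=\infty$. In this paper we prove the duality, and we show that at finite $q$ the theory describes Whittaker functions on metaplectic *loop* groups. The next two subsections state the results. Unexplained notation is recalled in Section 2.

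### 1.1. The duality formula

Let $W=W_0\ltimes Q^\vee$ be the affine Weyl group and $C_+$ its fundamental alcove. For $c\in\overline C_+$, the quasi-polynomial representation $\mathcal P^{(c)}_{\mathfrak t}$ of $\mathbb H$ has the basis $x^y$ $(y\in\mathcal O_c=Wc)$. Write $P_y$ for its normalised $Y$-eigenfunctions, and $\sigma$ for the Chinta–Gunnells type $W$-action on its localisation. Take a second representation $\mathcal P^{(c')}_{\mathfrak t'}$, whose data we mark by primes.

A bilinear pairing $\mathcal B$ between the two representations is *invariant* if $\mathcal B(hf,f')=\mathcal B(f,\delta(h)f')$, where $\delta$ is the duality anti-involution. An *exponential kernel* is a function $e$ on $\mathcal O_c\times\mathcal O_{c'}$ such that
$$e(y+\mu,z)=(\mathfrak t'_z)^{\mu}e(y,z),\qquad e(y,z+\mu)=\mathfrak t_y^{\mu}e(y,z),\qquad e(vy,vz)=e(y,z) \tag{1.1}$$
for $\mu\in Q^\vee$ and $v\in W_0$. The basic example is $e(y,z)=q^{\langle y,z\rangle}$, for $\mathfrak t=q^c$ and $\mathfrak t'=q^{c'}$.

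Put $\omega(d)=\frac12(\lfloor d\rfloor+\lceil d\rceil)$ and $\eta=\chi_{\mathbb Z_{>0}}-\chi_{\mathbb Z_{\le0}}$. Define linear functionals by
$$\mathrm{ev}(x^y)=e(y,c')K_{c'}(y),\qquad \mathrm{ev}'(x^z)=e(c,z)K_c(z),\qquad K_c(z)=\prod_{\alpha\in\Phi_0^+}k_\alpha^{\eta(\alpha(c))(\omega(\alpha(z))-\frac12)} .$$
On Laurent polynomial coefficients, $\mathrm{ev}$ acts as evaluation at the lowest spectral point of the second representation. It therefore extends to fractions that are regular at that point, and likewise for $\mathrm{ev}'$.

**Theorem 1.1.**

1. *For each exponential kernel there is a unique invariant pairing with $\mathcal B(\cdot,x^{c'})=\mathrm{ev}$ and $\mathcal B(x^c,\cdot)=\mathrm{ev}'$. Every invariant pairing arises in this way.*
2. *For generic $\mathfrak t,\mathfrak t'$ and all $y\in\mathcal O_c$, $z\in\mathcal O_{c'}$,*
$$\mathrm{ev}\bigl(\sigma(w_z^{-1})P_y\bigr)=\mathcal B(P_y,P'_z)=\mathrm{ev}'\bigl(\sigma'(w_y^{-1})P'_z\bigr).$$

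For $c=c'=0$ the action $\sigma$ is substitution, and we recover Cherednik's duality.

### 1.2. Whittaker functions on metaplectic loop groups

The Chinta–Gunnells action has a version $\sigma^\ell$ at each level $\ell>0$. It depends on functions $g_\alpha$ that play the role of Gauss sums. Let $\epsilon$ be the sign character of $W$, and let $\mathrm{ct}$ denote the constant term. For rational $\ell>0$ and $y\in\ell C_+$ set
$$\mathcal W^\ell_y=\mathrm{ct}(\Delta^{-1})\,\Delta\sum_{w\in W}\epsilon(w)\,\sigma^\ell(w)x^y,\qquad \Delta=\prod_{a\in\Phi^+}\frac{1-k_a^{-2}x^{-a^\vee}}{1-x^{-a^\vee}}. \tag{1.2}$$

Patnaik and Puskás [PP] proved that these series are the unramified Whittaker functions of $n$-fold covers of loop groups. Here $x$ is the Satake parameter, $q$ is its value on $n$ times the null coroot, and $k^2$ is the cardinality of the residue field. At a dominant coweight $\lambda$ one has $\ell=L/n$, where $L$ is the level of $\lambda+\rho^\vee$. The dictionary is in Subsection 4.2.

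The summands of (1.2) are rational functions, built from ever longer products of matrices. Our first formula replaces them by eigenfunctions. For $w=\tau(\mu)v$ put $\Gamma_w(x)=q^{-\|\mu\|^2/2}x^{-v^{-1}\mu}$. For $c\in C_+$ and an integer $b\ge1$ put
$$t=q^{c}\prod_{\alpha\in\Phi_0^+}\Bigl(\prod_{i=0}^{b-1}g_\alpha\Bigl(\frac{\alpha(c)+i}{b}\Bigr)\Bigr)^{\alpha},\qquad t^*=(w_0t)^{-1}. \tag{1.3}$$

**Theorem 1.2** ($L=n$)**.** *Let $c\in C_+$ and $b=1$. With $P_{wc}$ the normalised quasi-polynomials of $\mathcal P^{(c)}_t$,*
$$\mathcal W^1_c=\mathrm{ct}(\Delta^{-1})\,\Delta(t)\sum_{w\in W}\epsilon(w)\,\Gamma_w(t)\,P_{wc}(x).$$

For $k=1$ this is the numerator of the Weyl–Kac character formula.

Now let $P^0_\lambda$ $(\lambda\in Q^\vee)$ be the normalised nonsymmetric Macdonald polynomials, and let $t_{\rm sph}=\prod_{\alpha>0}k_\alpha^{-\alpha}$. Define
$$G_b(x,x')=\sum_{\lambda\in Q^\vee}\gamma_\lambda^{\,b}\,\nu_\lambda\,P^0_\lambda(x)P^0_\lambda(x'),$$
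$$\gamma_\lambda=q^{-\|\lambda\|^2/2}\prod_{\alpha\in\Phi_0^+}k_\alpha^{-|\alpha(\lambda)|},\qquad \nu_\lambda=\prod_{a\in\Pi(w_\lambda)}\frac{k_at_{\rm sph}^{a^\vee}-k_a^{-1}}{k_a^{-1}t_{\rm sph}^{a^\vee}-k_a}.$$
Write $\varrho$ for the action $\sigma^{1/b}$ at $k=1$, which permutes the monomials up to explicit scalars. Put $\kappa=\prod_{\alpha>0}k_\alpha$.

**Theorem 1.3** ($L\mid n$)**.** *Let $c\in C_+$ and $b\geq1$. Then*
$$\mathcal W^{1/b}_{c/b}=\kappa^{-1}\sum_{w}\epsilon(w)\,\Bigl(T_{w^{-1}}^{-1}T_{w_0}G_b(\cdot,t^*)\Bigr)\,\varrho(w)x^{c/b}.$$
*The sum is over the finitely many $w\in W$ with $|\alpha(wc)|<b$ for all $\alpha\in\Phi_0$, and the $T_j$ are the ordinary Demazure–Lusztig operators. In particular, the coefficient of $\varrho(w_0)x^{c/b}$ is $\epsilon(w_0)\kappa^{-1}G_b(x,t^*)$.*

The correction factor $\mathrm{ct}(\Delta^{-1})$, which is special to loop groups, has been absorbed exactly. Since $G_b$ is symmetric, the distinguished coefficient is unchanged when the Satake parameter is exchanged with the point $t^*$ built from Gauss sums. This symmetry is not visible in (1.2).

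Let $\theta=\sum_{\mu\in Q^\vee}q^{-\|\mu\|^2/2}x^\mu$. Up to a constant, $G_1(x,x')/\theta(x)\theta(x')$ is Cherednik's global spherical function for the coroot lattice. Theorem 1.3 thus realises that function as a $p$-adic Whittaker function.

**Theorem 1.4** ($n\mid L$)**.** *Let $\ell$ be a positive integer, let $c\in\overline C_+$, and let $y\in\mathcal O_c\cap\ell C_+$. Let $t_c$ be the $Y$-weight of $x^c$.*

1. *There is an entire function $\Psi_y$ such that*
$$\mathcal W_y^\ell=\sum_{v\in W_0}\epsilon(v)\,(T_v\Psi_y)\cdot T_{vw_0}x^c,\qquad Y^\mu(\Psi_y/\theta^\ell)=(w_0t_c)^\mu\,\Psi_y/\theta^\ell\quad(\mu\in Q^\vee),$$
*where the $Y^\mu$ are the ordinary Cherednik operators.*
2. *If $c\in C_+$, the $\ell^r$ functions $\Psi_y$ form a basis of the entire solutions of these eigenvalue equations.*

For $\lambda=0$ the level $L$ is the Coxeter number $h$. Up to a factor depending only on $q$ and $k$, (1.2) is then the Chinta–Gunnells average used to build untwisted affine Weyl group multiple Dirichlet series. Theorem 1.3 evaluates it whenever $h\mid n$. Theorem 1.4 applies whenever $n\mid h$, for instance to the quadratic series of type $D_4^{(1)}$ studied in [DPP].

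Theorems 1.2–1.4 do not cover all loop group Whittaker functions. We obtain no closed formula when $n$ is a proper divisor of $L$, and no formula when neither number divides the other. The arithmetic interpretation assumes that $n$ is prime to the values on coroots of the quadratic form defining the cover.

### 1.3. Earlier work

The use of $\delta$ to prove duality is due to Cherednik [Ch1]. On the open alcove, Theorem 1.1(2) is closely related to the compatibility of the bispectral quantum KZ equations [vMS, vM]. The explicit functionals and the treatment of all faces appear to be new.

The series $G_1$ is from [Ch2], and twisted powers of the Gaussian occur in [CE]. Cherednik and Ma [CM] studied affine symmetrisers and level one in the nonmetaplectic spherical setting. Lemma 4.5 is a form of the known correspondence between quantum KZ equations and Cherednik eigenfunctions [KT, St]. At $q=\infty$, components of quasi-polynomials were related to ordinary Macdonald polynomials in [V]. Chinta–Gunnells averages [CG] were extended to Kac–Moody root systems in [LZ]; see [DPP, PW] for recent work.

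### 1.4. Structure of the paper

Section 2 recalls the results of [SSV] that we use, and Section 3 proves Theorem 1.1. Section 4 introduces the actions at positive level and shows that (1.2) is entire. Theorems 1.2, 1.3 and 1.4 are proved in Sections 5, 6 and 7.

### 1.5. Conventions

The ground field $\mathbf F$ has characteristic zero, and $q\in\mathbf F^\times$ is not a root of unity. Square roots of the $k_a$ are fixed. From Section 4 onwards we assume $k_a^2\ne1$, and infinite sums converge $q^{-1}$-adically.

## 2. Preliminaries on quasi-polynomial representations

This section fixes notation. All the facts listed are from [SSV].

### 2.1. Root data and the double affine Hecke algebra

Let $\Phi_0$ be a reduced irreducible root system of rank $r$, with long roots of squared length $2$. Its coroots span a Euclidean space $E$. Let $\varphi$ be the highest root. The affine roots $a\in\Phi=\Phi_0\times\mathbb Z$ are affine functions on $E$, with gradients $Da$. The simple roots are $\alpha_0=(-\varphi,1),\alpha_1,\dots,\alpha_r$. We write $\tau(\mu)$ for translations, $l(w)$ for the length, and $\Pi(w)=\Phi^+\cap w^{-1}\Phi^-$.

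Let $\mathcal P=\mathbf F[Q^\vee]$ be the ring of functions on the torus $T$. The group $W$ acts on $T$, with $\tau(\mu)t=q^\mu t$. For $a=(\alpha,i)$ put $x^{a^\vee}=q^{2i/\|\alpha\|^2}x^{\alpha^\vee}$. The parameter $k_a$ depends only on $\|Da\|$, and $k_j=k_{\alpha_j}$.

The algebra $\mathbb H$ is generated by $\mathcal P$ and the affine Hecke algebra $H=\langle T_0,\dots,T_r\rangle$, in which $(T_j-k_j)(T_j+k_j^{-1})=0$. The cross relations are
$$T_jp=s_j(p)T_j+(k_j-k_j^{-1})\nabla_j(p),\qquad \nabla_j(p)=\frac{p-s_j(p)}{1-x^{\alpha_j^\vee}}\qquad(p\in\mathcal P). \tag{2.1}$$
The commuting elements $Y^\mu\in H$ satisfy $Y^\mu=T_{\tau(\mu)}$ for dominant $\mu$, and
$$Y^{v^{-1}\varphi^\vee}=T_v^{-1}T_0T_{s_\varphi v}\qquad(v\in W_0,\ v^{-1}\varphi>0). \tag{2.2}$$
The anti-involution $\delta$ fixes $T_1,\dots,T_r$ and sends $Y^\mu$ to $x^{-\mu}$. We have
$$\delta(T_0)=T_{s_\varphi}^{-1}x^{-\varphi^\vee},\qquad U_0:=x^{-\alpha_0^\vee}T_0^{-1}=\delta(T_0)^{-1}q^{-1}Y^{-\varphi^\vee}. \tag{2.3}$$

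Put $\mathsf C_j(u)=(k_j^{-1}-k_ju)/(1-u)$. After localising an $\mathbb H$-module at $\mathcal P\setminus\{0\}$, the equations
$$T_j=k_j+\mathsf C_j(x^{\alpha_j^\vee})(\sigma(s_j)-1) \tag{2.4}$$
define a $W$-action with $\sigma(w)(pf)=w(p)\sigma(w)f$. Let $r_w=\prod_{a\in\Pi(w)}(k_ax^{a^\vee}-k_a^{-1})$. Then $r_w\sigma(w^{-1})$ is the intertwiner $S^X_{w^{-1}}$, which lies in $\mathbb H$ [SSV, §2.8].

### 2.2. The representations and their eigenfunctions

For $c\in\overline C_+$ let $J=\{j:\alpha_j(c)=0\}$, and let $\mathfrak t\in T$ satisfy $\mathfrak t^{\alpha_j^\vee}=1$ for $j\in J$. For $y\in\mathcal O_c$, let $w_y$ be the shortest element with $w_yc=y$. Put
$$\mathfrak t_y=w_y\mathfrak t,\qquad \mathfrak s_y=\prod_{\alpha>0}k_\alpha^{\eta(\alpha(y))\alpha},\qquad t_y=\mathfrak s_y\mathfrak t_y=w_yt_c .$$
The action on $\mathcal P^{(c)}_{\mathfrak t}$ is given by multiplication by $\mathcal P$ and by
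$$T_jx^y=k_j^{\chi_{\mathbb Z}(d)}\,s_{j,\mathfrak t}x^y+(k_j-k_j^{-1})\frac{1-x^{-\lfloor d\rfloor\alpha_j^\vee}}{1-x^{\alpha_j^\vee}}\,x^y,\qquad d=D\alpha_j(y). \tag{2.5}$$
Here $s_{i,\mathfrak t}x^y=x^{s_iy}$ for $i\geq1$, and $s_{0,\mathfrak t}x^y=\mathfrak t_y^{\varphi^\vee}x^{s_\varphi y}$.

By [SSV, §4.3], this module is induced from the relations
$$Y^\mu x^c=t_c^{-\mu}x^c,\qquad \delta(T_j)x^c=k_jx^c\quad(j\in J). \tag{2.6}$$
Moreover $T_vx^c=\kappa_v(c)x^{vc}$ for $v\in W_0$, where $\kappa_v(c)=\prod_{\alpha\in\Pi(v)}k_\alpha^{-\eta(\alpha(c))}$.

Call $\mathfrak t$ *generic* if the $t_y$ are pairwise distinct and $\mathfrak t$ is $J$-generic in the sense of [SSV, §6.5]. Then the elements
$$P_y=r_{w_y}(t_c)^{-1}\,\delta(S^X_{w_y^{-1}})\,x^c$$
form a basis, and
$$Y^\mu P_y=t_y^{-\mu}P_y,\qquad \delta(T_j)P_y=k_jP_y+\mathsf C_j(t_y^{\alpha_j^\vee})(P_{s_jy}-P_y). \tag{2.7}$$
If $s_jy=y$, then $t_y^{\alpha_j^\vee}=k_j^{-2}$ and the last term is absent. The case $c=0$, $\mathfrak t=1$ is the polynomial representation, with $t_0=t_{\rm sph}$ and $P_\lambda=P^0_\lambda$.

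## 3. Invariant pairings and duality

We first classify the evaluation functionals, and then deduce Theorem 1.1.

### 3.1. Evaluation functionals

**Lemma 3.1.** *A linear functional $\lambda$ on $\mathcal P^{(c)}_{\mathfrak t}$ satisfies*
$$\lambda(x^\mu f)=(t'_{c'})^\mu\lambda(f)\quad(\mu\in Q^\vee),\qquad \lambda(T_jf)=k_j\lambda(f)\quad(j\in J') \tag{3.1}$$
*if and only if $\lambda=\mathrm{ev}$ for some exponential kernel. The kernel is unique.*

*Proof.* Put $K=K_{c'}$ and write $\lambda(x^y)=e(y)K(y)$. Since $\omega(d+1)=\omega(d)+1$, we have $K(y+\mu)=\mathfrak s_{c'}^\mu K(y)$. So the first condition in (3.1) says that $e(y+\mu)=(\mathfrak t')^\mu e(y)$. Assume this.

Fix $j\in J'$ and put $\alpha=D\alpha_j$ and $d=\alpha(y)$. Extend $\beta\mapsto\eta(\beta(c'))$ from $\Phi_0^+$ to an odd function $\tilde\eta$ on $\Phi_0$. Then $\tilde\eta(\alpha)=-1$, and $\tilde\eta(s_\alpha\beta)=\tilde\eta(\beta)$ for $\beta\ne\pm\alpha$. This is clear for $j\ge1$. For $j=0$, a positive root $\beta\neq\varphi$ is either fixed by $s_\varphi$ or sent to $-(\varphi-\beta)$, and we use $\varphi(c')=1$ together with $\eta(1-u)=-\eta(u)$. Since $\omega$ is odd, it follows that
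$$K(s_\alpha y)=k_j^{2\omega(d)}K(y).$$

We have $(t'_{c'})^{\alpha_j^\vee}=k_j^{-2}$, so $\lambda$ sends the second term of (2.5) to $k_j(1-k_j^{2\lfloor d\rfloor})\lambda(x^y)$. Also $\chi_{\mathbb Z}(d)+2\omega(d)=1+2\lfloor d\rfloor$. Hence
$$\lambda\bigl((T_j-k_j)x^y\bigr)=k_j^{1+2\lfloor d\rfloor}K(y)\bigl((s_j\cdot e)(y)-e(y)\bigr),$$
where $W$ acts on functions on $\mathcal O_c$ by $(\tau(\mu)v\cdot e)(y)=\mathfrak t_y^\mu\, e(v^{-1}y)$.

The second condition in (3.1) therefore says that $e$ is fixed by $W_{J'}$, the stabiliser of $c'$. In that case $e(y,wc'):=(w\cdot e)(y)$ is well defined and satisfies (1.1). Conversely, (1.1) forces this formula. ∎

### 3.2. Proof of Theorem 1.1

Apply (2.6) to the second module. It shows that invariant pairings correspond bijectively to the functionals satisfying (3.1), through $\mathcal B(f,hx^{c'})=\lambda(\delta(h)f)$. By Lemma 3.1, part (1) reduces to the claim that $\mathcal B(x^c,\cdot)=\mathrm{ev}'$ whenever $\mathcal B(\cdot,x^{c'})=\mathrm{ev}$.

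Both functionals in the claim transform under $x^\mu$ by $t_c^\mu$. It therefore suffices to compare them on the vectors $T_vx^{c'}$ with $v\in W_0$. We have $\mathcal B(x^c,T_vx^{c'})=\mathrm{ev}(T_{v^{-1}}x^c)$ and $e(v^{-1}c,c')=e(c,vc')$. So we must show that
$$\kappa_{v^{-1}}(c)\,K_{c'}(v^{-1}c)=\kappa_v(c')\,K_c(vc').$$

Pair each $\alpha>0$ with the positive root $\beta=\pm v\alpha$. Put $A=\eta(\alpha(c'))$ and $B=\eta(\beta(c))$. For $d\in[0,1]$ we have
$$\omega(d)-\tfrac12=\tfrac12\eta(d),\qquad \omega(-d)-\tfrac12=-1-\tfrac12\eta(d).$$
If $v\alpha>0$, the pair contributes $k_\alpha^{AB/2}$ to each side. If $v\alpha<0$, it contributes $k_\alpha^{-A-B-AB/2}$ to each side. This proves (1).

For (2), let $w=w_z$. The definition of $P'_z$ gives
$$\mathcal B(f,P'_z)=r_w(t'_{c'})^{-1}\,\mathrm{ev}(S^X_{w^{-1}}f)=\mathrm{ev}(\sigma(w^{-1})f).$$
Take $f=P_y$, and repeat the argument in the other variable. ∎

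**Remark 3.2.** Nonzero kernels exist for all parameters when $c$ or $c'$ lies in $C_+$, since the invariance condition in Lemma 3.1 is then empty.

The action $\sigma$ cannot be replaced by substitution. In rank one, take $c,c'\in C_+$, the basic kernel, $y=c$ and $z=-c'$. With $u=q^{\alpha(c')}$, both sides of the duality equal
$$\frac{(u-1)q^{-\langle c,c'\rangle}+(k-k^{-1})q^{\langle c,c'\rangle}}{ku-k^{-1}},$$
whereas substituting the spectral point of $z$ into $P_c=x^c$ gives $q^{-\langle c,c'\rangle}$.

## 4. Chinta–Gunnells averages at positive level

Let $\mathbf K$ be a field of characteristic zero containing the $k_a$ and their square roots. From now on $\mathbf F$ is the field of series $\sum_{d\in\mathbb R}a_dq^d$ over $\mathbf K$ that have only finitely many exponents above any given bound. It is complete for the absolute value $|\sum a_dq^d|=\exp(\max\{d:a_d\neq0\})$.

Fix functions $g_\alpha:\mathbb R/\mathbb Z\to\mathbf K^\times$, depending only on $\|\alpha\|$, with $g_\alpha(0)=1$ and $g_\alpha(-d)=g_\alpha(d)^{-1}$.

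### 4.1. The action at level $\ell$

Put $\alpha_j^\ell(y)=D\alpha_j(y)+\ell\delta_{j0}$ and $x^{d\alpha_0^\vee}=q^dx^{-d\varphi^\vee}$. With $d=\alpha_j^\ell(y)$ and $X=x^{\alpha_j^\vee}$, define operators on $\mathbf F[E]$ by
$$\varrho(s_j)x^y=g_{D\alpha_j}(d)^{-1}X^{-d}x^y,\qquad T_j^\ell x^y=k_j^{\chi_{\mathbb Z}(d)}\varrho(s_j)x^y+(k_j-k_j^{-1})\frac{1-X^{-\lfloor d\rfloor}}{1-X}x^y .$$

For $\ell=0$ these operators give the uniform representation of $\mathbb H$ [SSV, §8.2]. They give a representation for every $\ell$. Indeed, each defining relation involves only the $T_j$ with $j$ in a proper subset $I\subset\{0,\dots,r\}$. If $D\alpha_j(\zeta)=\ell\delta_{j0}$ for all $j\in I$, then $T_j^\ell=x^{-\zeta}T_j^0x^\zeta$ for those $j$.

By (2.4), the associated $W$-action is
$$\sigma^\ell(s_j)x^y=\frac{k_j^{\chi_{\mathbb Z}(d)}(X-1)\varrho(s_j)x^y+(k_j-k_j^{-1})X^{-\lfloor d\rfloor}x^y}{k_jX-k_j^{-1}} . \tag{4.1}$$
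Taking $k=1$ shows that $\varrho$ is also a $W$-action.

At level zero, the span of the $x^y$ with $y\in\mathcal O_c$ is isomorphic to $\mathcal P^{(c)}_{\mathfrak t}$, where $\mathfrak t=q^c\prod_{\alpha>0}g_\alpha(\alpha(c))^\alpha$. The isomorphism is $\mathcal P$-linear, fixes $x^c$, and rescales monomials by elements of $\mathbf K^\times$ [SSV, §8.2]. We use it as an identification.

The theta function satisfies $\theta/w^{-1}\theta=\Gamma_w$; in particular $\theta/s_0\theta=x^{-\alpha_0^\vee}$. Hence, for integral $\ell$,
$$\sigma^\ell(w^{-1})=\theta^\ell\sigma^0(w^{-1})\theta^{-\ell}=\Gamma_w^\ell\,\sigma^0(w^{-1}). \tag{4.2}$$
By (2.4), it follows that $T_0^1=U_0$.

### 4.2. The metaplectic dictionary

Consider the $n$-fold cover [PP] of the loop group with real roots $\Phi$, over a non-archimedean local field with residue cardinality $\upsilon\equiv1\pmod{2n}$. Assume that its quadratic form $\mathbf Q$ satisfies $\gcd(n,\mathbf Q(\alpha^\vee))=1$ for all roots $\alpha$. The Gauss sums satisfy $\mathbf g_i=-1$ if $n\mid i$, and $\mathbf g_i\mathbf g_{-i}=\upsilon$ otherwise.

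With $N=\alpha_j(\lambda)$ and $X=e^{n\alpha_j^\vee}$, the Chinta–Gunnells action is
$$s_j\star e^\lambda=\frac{(1-\upsilon^{-1})X^{-\lfloor N/n\rfloor}e^{\lambda}-\upsilon^{-1}\mathbf g_{\mathbf Q(\alpha_j^\vee)(N+1)}\,(X-1)\,e^{s_j\lambda-\alpha_j^\vee}}{1-\upsilon^{-1}X^{-1}} .$$
The Casselman–Shalika formula of [PP] states that the Whittaker function at a dominant coweight $\lambda$ equals
$$\upsilon^{-\langle\rho,\lambda\rangle}\,\mathrm{ct}(\Delta^{-1})\,\Delta\sum_{w\in W}\epsilon(w)\Bigl(\prod_{a\in\Pi(w^{-1})}e^{-na^\vee}\Bigr)\,w\star e^\lambda ,$$
where $\Delta$ is taken at $k_a=\upsilon^{1/2}$ and $x^{a^\vee}=e^{na^\vee}$. We have cancelled the factors of the imaginary roots against those in the correction factor.

Put $g_\alpha(i/n)=-\upsilon^{1/2}/\mathbf g_{\mathbf Q(\alpha^\vee)i}$ for $n\nmid i$. Define $(\ell,y)$ by
$$\alpha_j^\ell(y)=(\alpha_j(\lambda)+1)/n\qquad(0\le j\le r).$$
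Then $\ell=L/n$ and $y\in\ell C_+$.

Match $x^{y+\mu/n}$ with $e^{\lambda+\mu}$. Under this matching, (4.1) is $X^{-1}s_j\star$. If $n\nmid N+1$, the two terms agree separately. If $n\mid N+1$, both sides reduce to $e^{s_j\lambda-\alpha_j^\vee}$. So the Whittaker function is $\upsilon^{-\langle\rho,\lambda\rangle}e^\lambda x^{-y}\,\mathcal W^\ell_y$.

### 4.3. Convergence

For $\xi\in E$, define the multiplicative norm
$$\Bigl|\sum a_yx^y\Bigr|_\xi=\max_y|a_y|\exp\langle y,\xi\rangle ,$$
and extend it to fractions. A series is *entire* if its terms tend to zero in each of these norms. Let $\widehat{\mathcal P}$ be the ring of entire series with exponents in $Q^\vee$. It is the ring of rigid analytic functions on $T$.

The product $A_{\mathbf k}=\prod_{a>0}(1-k_a^{-2}x^{-a^\vee})$ is entire, and $\Delta=A_{\mathbf k}/A_{\mathbf 1}$. We expand $\Delta^{\pm1}$ in the $x^{-a^\vee}$ with $a>0$. This is the expansion for any $\xi\in C_+$.

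**Lemma 4.1.** *Put $N_\xi(f)=|f|_\xi\exp(-\ell\|\xi\|^2/2)$. Then $N_{w\xi}(\sigma^\ell(w)f)=N_\xi(f)$. In particular,*
$$|\sigma^\ell(w)x^{\ell u}|_\xi=\exp\Bigl(\ell\langle wu,\xi\rangle-\tfrac\ell2(\|wu\|^2-\|u\|^2)\Bigr). \tag{4.3}$$

*Proof.* Using $\|s_0\xi\|^2-\|\xi\|^2=2\alpha_0(\xi)$, one checks that $N_\xi(\varrho(s_j)x^y)=N_{s_j\xi}(x^y)$. Each of $|X-1|_\xi$ and $|X^{d-\lfloor d\rfloor}|_\xi$ is at most $\max(1,|X|_\xi)=|k_jX-k_j^{-1}|_\xi$. So (4.1) gives $N_\xi(\sigma^\ell(s_j)f)\le N_{s_j\xi}(f)$. Equality holds because $\sigma^\ell(s_j)$ is an involution. ∎

Call $f$ *anti-invariant* if $T_jf=-k_j^{-1}f$ for $0\le j\le r$. We have
$$s_j\Delta/\Delta=(k_j^{-1}X-k_j)/(k_jX-k_j^{-1}).$$
By (2.4), $f$ is therefore anti-invariant if and only if $\sigma(w)(f/\Delta)=\epsilon(w)f/\Delta$ for all $w$.

**Lemma 4.2.** *Let $M$ be an $\mathbb H$-module that is free of finite rank over $\mathcal P$, normed by means of a basis. Let $f\in M$ satisfy $|\sigma(w)f|_\xi\to0$ as $l(w)\to\infty$, for each $\xi$. Then $\Delta\sum_w\epsilon(w)\sigma(w)f$ is entire and anti-invariant.*

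*Proof.* Let $F=\sum_w\epsilon(w)\sigma(w)f$. Each $A_{\mathbf k}\sigma(w)f$ is entire, because $r_{w^{-1}}\sigma(w)\in\mathbb H$. So $A_{\mathbf k}F$ is entire, and $\sigma(w)F=\epsilon(w)F$ for all $w$.

For $a>0$, let $D_a$ be the divisor $x^{a^\vee}=1$. These divisors are reduced, and no two have a common component. Since $k_a^2\in\mathbf K\setminus\{1\}$, none of their components lies in the zero set of $A_{\mathbf k}$. Thus $F$ and the matrices of the $\sigma(w)$ are regular along each $D_a$.

By (2.4),
$$-2F=\mathsf C_j(x^{\alpha_j^\vee})^{-1}(T_j-k_j)F,$$
so $F$ vanishes along $D_{\alpha_j}$. Applying the $\sigma(w)$ shows that $F$ vanishes along every $D_a$. The function $A_{\mathbf 1}$ has simple zeros exactly along the $D_a$. Hence $\Delta F=A_{\mathbf k}F/A_{\mathbf 1}$ is entire. ∎

For rational $\ell>0$, the vector $x^y$ generates a module of finite rank. By (4.3) and Lemma 4.2,
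$$Z^\ell_y:=\Delta\sum_w\epsilon(w)\sigma^\ell(w)x^y$$
is entire and anti-invariant. We have $\mathcal W^\ell_y=\mathrm{ct}(\Delta^{-1})Z^\ell_y$, and $|\mathrm{ct}(\Delta^{-1})-1|<1$.

**Lemma 4.3.** *Let $\xi\in C_+$.*

1. *For $y\in\ell C_+$ we have $|Z^\ell_y-x^y|_\xi<|x^y|_\xi$.*
2. *Let $f\neq0$ be entire and anti-invariant at level $\ell$. Then every term of $f$ of maximal $\xi$-norm has its exponent in $\ell\overline C_+$.*

*Proof.* (1) We have $|\Delta-1|_\xi<1$. Also $\|\xi-wu\|>\|\xi-u\|$ for $u\in C_+$ and $w\ne1$. Now apply (4.3).

(2) Since $|s_j\Delta/\Delta|_\xi=1$, Lemma 4.1 gives $N_{s_j\xi}(f)=N_\xi(f)$. A term of maximal norm, with exponent $z$, thus satisfies $N_{s_j\xi}(x^z)\le N_\xi(x^z)$. This says $\|s_j\xi-z/\ell\|\ge\|\xi-z/\ell\|$, that is, $\alpha_j(z/\ell)\ge0$. ∎

### 4.4. Components of anti-invariants

In the next lemma $T_j$ acts on scalar functions by the ordinary Demazure–Lusztig operator $k_js_j+(k_j-k_j^{-1})\nabla_j$.

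**Lemma 4.4.** *Let $m_1$ and $m_2=T_jm_1$ be $\mathcal P$-independent vectors in an $\mathbb H$-module, and let $f_1,f_2$ be meromorphic functions. Then $f=f_1m_1+f_2m_2$ satisfies $T_jf=-k_j^{-1}f$ if and only if $f_2=-T_j^{-1}f_1$.*

*Proof.* By (2.1), the coefficient of $m_1$ in $(T_j+k_j^{-1})f$ is
$$s_jf_2+k_j^{-1}f_1+(k_j-k_j^{-1})\nabla_jf_1.$$
Since $s_j\nabla_j=\nabla_j-1+s_j$, this vanishes exactly when $f_2=-T_j^{-1}f_1$.

Suppose it vanishes. Then $(T_j+k_j^{-1})f$ has the form $Fm_2$, and $T_j$ acts on it by $k_j$. The coefficient of $m_1$ in $T_j(Fm_2)$ is $s_jF$, so $F=0$. ∎

**Lemma 4.5.** *Let $c\in C_+$ and $t\in T$, and put $t_{uc}=ut$ for $u\in W_0$. Let $f_z$ $(z\in W_0c)$ be vectors in an $H$-module, and put $\Psi=f_{w_0c}$. The conditions*
$$T_if_z=-f_{s_iz}\quad(i\ge1,\ \alpha_i(z)<0),\qquad T_0f_z=-t_z^{-\varphi^\vee}f_{s_\varphi z}\quad(\varphi(z)>0) \tag{4.4}$$
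*are equivalent to*
$$f_{vw_0c}=\epsilon(v)T_v\Psi\quad(v\in W_0),\qquad Y^\mu\Psi=(w_0t)^\mu\Psi\quad(\mu\in Q^\vee).$$

*Proof.* The relations for $i\geq1$ are equivalent to $f_{vw_0c}=\epsilon(v)T_v\Psi$. The points with $\varphi(z)>0$ are the $z=s_\varphi vw_0c$ with $v^{-1}\varphi>0$. For such $z$, the remaining relation reads
$$T_0T_{s_\varphi v}\Psi=(w_0t)^{v^{-1}\varphi^\vee}T_v\Psi .$$
Now use (2.2) and the fact that the short positive coroots generate $Q^\vee$. ∎

## 5. A Weyl–Kac formula at level one

### 5.1. Gaussian conjugation

In this subsection we treat two cases at once: $c\in C_+$ with $\mathfrak t$ as in Subsection 4.1, and $c=0$ with $\mathfrak t=1$. In both cases $|t_y^\mu|=\exp\langle y,\mu\rangle$, so $\mathfrak t$ is generic.

**Lemma 5.1.** *Every entire series with exponents in $\mathcal O_c$ has a unique expansion $\sum_ya_yP_y$ such that $|a_y|\exp(R\|y\|)\to0$ for all $R$. Conversely, every such sum is entire.*

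*Proof.* By [SSV, §§5.4, 6.5], we have $P_y=\sum_{z\le y}p_{yz}x^z$ in the Bruhat order, and $z\le y$ implies $\|z\|\le\|y\|$. The product formula for $p_{yy}$ in [SSV, §6.5] gives $|p_{yy}|=1$.

If $\alpha_j(y)>0$, then $|\mathsf C_j(t_y^{\alpha_j^\vee})|=1$. The matrix entries of $\delta(T_j)$ on monomials lie in $\mathbf K$. So (2.7) gives $|p_{yz}|\le1$ by induction. The change of basis is therefore an isometry for each of the norms $\max_y|a_y|\exp(R\|y\|)$. ∎

Define an operator $\Gamma$ by $\Gamma P_y=\Gamma_{w_y}(t_c)P_y$. For $c=0$ its eigenvalues are the $\gamma_\lambda$.

**Lemma 5.2.** *The operator $\Gamma$ commutes with $T_1,\dots,T_r$, and for $m\geq 0$,*
$$\Gamma^{b}\delta(T_0)\Gamma^{-b}=\begin{cases}Y^{m\varphi^\vee}\delta(T_0)Y^{-m\varphi^\vee}&\text{if }b=2m,\\ Y^{m\varphi^\vee}U_0Y^{-m\varphi^\vee}&\text{if }b=2m+1.\end{cases}$$

*Proof.* The eigenvalue of $\Gamma$ is constant on $W_0$-orbits, so the first claim follows from (2.7).

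Suppose $s_0y\ne y$ and put $u=t_y^{\alpha_0^\vee}$. Passing from $y$ to $s_0y$ multiplies the eigenvalue of $\Gamma$ by $u^{-1}$, and that of $Y^{\varphi^\vee}$ by $u^{-2}$. By (2.3) and (2.7),
$$\delta(T_0)P_y=\frac{k_0-k_0^{-1}}{1-u}P_y+\mathsf C_0(u)P_{s_0y},\qquad U_0P_y=\frac{k_0-k_0^{-1}}{1-u}P_y+u^{-1}\mathsf C_0(u)P_{s_0y}.$$
This gives both formulas on $P_y$. If $s_0y=y$, all the operators in question act on $P_y$ by $k_0$. ∎

### 5.2. Proof of Theorem 1.2

Let $\mathcal G=\sum_w\epsilon(w)\Gamma_w(t)P_{wc}$. Since $|\Gamma_w(t)|=\exp\bigl(\tfrac12(\|c\|^2-\|wc\|^2)\bigr)$, this series is entire by Lemma 5.1.

By (2.7), $P_y-P_{s_jy}$ is an eigenvector of $\delta(T_j)$ with eigenvalue $-k_j^{-1}$. We have $T_j^1=\Gamma\delta(T_j)\Gamma^{-1}$ for all $j$, by Lemma 5.2 and $T_0^1=U_0$. So $\mathcal G$ is anti-invariant at level one.

Now $\mathcal O_c\cap\overline C_+=\{c\}$. By Lemma 4.3, $\mathcal G=C\,Z^1_c$ for some $C\in\mathbf F$.

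We find $C$ by duality. Apply Theorem 1.1 to two copies of $\mathcal P^{(c)}_t$, with the kernel determined by $e(vc,c)=\delta_{v,1}$. Both functionals then send $\sum_vf_vx^{vc}$ to $f_1(t)$. Taking $y=c$ and $z=wc$ gives
$$\mathrm{ev}(\sigma^0(w^{-1})x^c)=\mathrm{ev}(P_{wc}).$$
Neither $A_{\mathbf k}$ nor $A_{\mathbf 1}$ vanishes at $t$, so $Z^1_c$ can be evaluated term by term. By (4.2),
$$\mathrm{ev}(Z^1_c)=\Delta(t)\sum_w\epsilon(w)\Gamma_w(t)\,\mathrm{ev}(P_{wc})=\Delta(t)\,C\,\mathrm{ev}(Z^1_c).$$
Lemma 4.3(1) with $\xi=c$ gives $|\mathrm{ev}(Z^1_c)-1|<1$. Hence $C\,\Delta(t)=1$. ∎

## 6. A closed formula at level $1/b$

Fix $c\in C_+$, $\ell=1/b$ and $f=Z^{\ell}_{c/b}$. With $t$ as in (1.3), put $t_{wc}=wt$ for $w\in W$. We show that one component of $f$ solves a twisted eigenvalue problem. We then solve that problem and compute the normalisation.

### 6.1. Relations between the components

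For $z=wc$ put $\mathsf x_z=\varrho(w)x^{c/b}$, a nonzero multiple of $x^{z/b}$. Induction on the length gives
$$\varrho(w)x^{z/b}=q^{(\|z\|^2-\|wz\|^2)/2b}\prod_{a\in\Pi(w)}g_{Da}\bigl(a(z)/b\bigr)^{-1}\,x^{wz/b}.$$
For dominant $\mu$ we have $\Pi(\tau(b\mu))=\{(\alpha,i):\alpha>0,\ 0\le i<b\alpha(\mu)\}$. The product over $i$ in (1.3) is a $1$-periodic function of $\alpha(c)$, and it is inverted when the sign of $\alpha(c)$ changes. It follows that
$$\mathsf x_{z+b\mu}=q^{-b\|\mu\|^2/2}\,t_z^{-\mu}\,x^\mu\,\mathsf x_z .$$
This identity is compatible with addition in $\mu$, so it holds for all $\mu\in Q^\vee$.

Write the part of $f$ with exponents in $z/b+Q^\vee$ as $f_z\mathsf x_z$, where $f_z\in\widehat{\mathcal P}$. Then
$$f_z=q^{-b\|\mu\|^2/2}\,t_z^{-\mu}\,x^\mu f_{z+b\mu}. \tag{6.1}$$
If $0<\alpha_j(z)<b$, then $T_j^\ell\mathsf x_z=\mathsf x_{s_jz}$. Applying Lemma 4.4 along a reduced word, we obtain
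$$f_{wz}=\epsilon(w)\,T_{w^{-1}}^{-1}f_z\qquad\text{if }0<a(z)<b\text{ for all }a\in\Pi(w). \tag{6.2}$$

Let $V=\Gamma^b\delta(T_0)\Gamma^{-b}$, acting in the polynomial representation. By Lemma 5.2, $V$ is given by an element of $\mathbb H$, so it acts continuously on $\widehat{\mathcal P}$.

**Proposition 6.1.** *If $z\in W_0c$ and $\varphi(z)>0$, then $Vf_z=-t_z^{-\varphi^\vee}f_{s_\varphi z}$.*

*Proof.* Let $m=\lfloor b/2\rfloor$. The set $\Pi(\tau(-m\varphi^\vee))$ consists of the roots $(-\alpha,i)$ with $\alpha>0$ and $1\le i\le m\alpha(\varphi^\vee)$. Recall that $\alpha(\varphi^\vee)\le1$ for $\alpha\ne\varphi$.

At a point $z'\in W_0c$, all these roots take values in $(0,b)$, with one exception: the root $(-\varphi,2m)$ when $b=2m$ and $\varphi(z')<0$. So (6.2) gives
$$Y^{-m\varphi^\vee}f_{z'}=f_{z'-m\varphi^\vee}\qquad\text{if $b$ is odd or }\varphi(z')>0. \tag{6.3}$$

*Case $b=2m+1$.* We have $\alpha_0(z-m\varphi^\vee)=b-\varphi(z)\in(0,b)$, and
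$$s_0(z-m\varphi^\vee)=(s_\varphi z-m\varphi^\vee)+b\varphi^\vee .$$
By (6.2), and by (6.1) with $\mu=\varphi^\vee$,
$$f_{s_\varphi z-m\varphi^\vee}=-q^{-1}t_z^{\varphi^\vee}x^{\varphi^\vee}T_0^{-1}f_{z-m\varphi^\vee}=-t_z^{\varphi^\vee}U_0f_{z-m\varphi^\vee}.$$
Now apply (6.3) and Lemma 5.2.

*Case $b=2m$.* Let $w=s_\varphi\tau(-m\varphi^\vee)$. Then $\epsilon(w)=-1$ and $T_{w^{-1}}^{-1}=T_{s_\varphi}Y^{-m\varphi^\vee}$. The set $\Pi(w)$ lies in $\Pi(\tau(-m\varphi^\vee))$ and omits $(-\varphi,2m)$. Hence (6.2) applies at $s_\varphi z$, and gives
$$f_{z+m\varphi^\vee}=-T_{s_\varphi}Y^{-m\varphi^\vee}f_{s_\varphi z}.$$
By (6.3), (6.1) and (2.3),
$$Y^{-m\varphi^\vee}f_z=f_{z-m\varphi^\vee}=t_z^{-\varphi^\vee}x^{\varphi^\vee}f_{z+m\varphi^\vee}=-t_z^{-\varphi^\vee}\delta(T_0)^{-1}Y^{-m\varphi^\vee}f_{s_\varphi z}.$$
Lemma 5.2 again finishes the proof. ∎

### 6.2. Solving the eigenvalue problem

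The operators $\vartheta(T_j)=\Gamma^b\delta(T_j)\Gamma^{-b}$ define a representation $\vartheta$ of $H$ on $\widehat{\mathcal P}$. By (6.2), Proposition 6.1 and Lemma 4.5, the function $\Psi=f_{w_0c}$ satisfies $\vartheta(Y^\mu)\Psi=(w_0t)^\mu\Psi$.

**Proposition 6.2.** *We have $\Psi=a_0\,G_b(\cdot,t^*)$, where $a_0$ is the coefficient of $P^0_0=1$ in $\Psi$.*

*Proof.* To an entire function $F=\sum a_\lambda P^0_\lambda$, attach the linear form $\Lambda_F$ on $\mathcal P$ defined by
$$\Lambda_F(P^0_\lambda)=a_\lambda\gamma_\lambda^{-b}\nu_\lambda^{-1}.$$
Suppose $s_j\lambda\ne\lambda$, and let $u$ be the value of $x^{\alpha_j^\vee}$ at $w_\lambda t_{\rm sph}$. Then $\nu_{s_j\lambda}/\nu_\lambda=\mathsf C_j(u)/\mathsf C_j(u^{-1})$. By (2.7), this says that $\Lambda_{\vartheta(T_j)F}=\Lambda_F\circ\delta(T_j)$.

Hence $\Lambda_{\vartheta(h)F}=\Lambda_F\circ\delta(h)$ for all $h\in H$. Taking $h=Y^\mu$ gives
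$$\Lambda_\Psi(x^{-\mu}p)=(w_0t)^\mu\Lambda_\Psi(p).$$
So $\Lambda_\Psi(p)=a_0\,p(t^*)$ for all $p\in\mathcal P$, which is the claim. ∎

### 6.3. The normalisation

**Proposition 6.3.** *We have $\mathrm{ct}(\Delta^{-1})\,a_0=\epsilon(w_0)\kappa^{-1}$.*

*Proof.* The series $\mathsf C_j(x^{\alpha_j^\vee})/\Delta$ is $s_j$-invariant, and its expansion is valid on both sides of the wall $\alpha_j=0$. By (2.4), the continuous functional $F\mapsto\mathrm{ct}(F/\Delta)$ vanishes on the image of each $T_j-k_j$. It therefore has the same $Y$-weight as $1$, and it vanishes on $P_\lambda^0$ for $\lambda\ne0$.

It follows that $\mathrm{ct}(\Delta^{-1})a_0=\mathrm{ct}(\Psi/\Delta)$. This is the coefficient of $\mathsf x_{w_0c}$ in $\sum_w\epsilon(w)\sigma^\ell(w)\mathsf x_c$, expanded at $\xi\in C_+$. We claim that only $w=w_0$ contributes.

Let $w=\tau(\mu)v$ with $\mu\ne0$. The denominators of $\sigma^\ell(w)\mathsf x_c$ involve only roots $a\in\Pi(w^{-1})$. For these, $a(\mu)\le0\le a(0)$, so $Da(\mu)\le0$. The expansion is therefore also valid at $\xi-R\mu$ for every $R\ge0$.

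Letting $R\to\infty$ in (4.3), we see that every exponent $z/b$ that occurs satisfies $\langle z,\mu\rangle\ge\langle wc,\mu\rangle$. The shortest vectors of $\mathcal O_c$ are exactly those in $W_0c$. Hence $|\langle uc,\mu\rangle|<\|\mu\|^2/2$ for all $u\in W_0$, and so
$$\langle wc,\mu\rangle=\|\mu\|^2+\langle vc,\mu\rangle>\tfrac12\|\mu\|^2>\langle w_0c,\mu\rangle .$$
Thus $\mathsf x_{w_0c}$ does not occur.

For $v\in W_0$, formula (4.1) shows that $\sigma^\ell(v)\mathsf x_c$ is a combination of the $\mathsf x_{uc}$ with $u\le v$, with rational coefficients. So only $v=w_0$ contributes. Its coefficient is
$$\prod_{\alpha>0}\frac{x^{\alpha^\vee}-1}{k_\alpha x^{\alpha^\vee}-k_\alpha^{-1}},$$
which has constant term $\kappa^{-1}$. ∎

### 6.4. Proof of Theorem 1.3

Propositions 6.2 and 6.3 give the coefficient of $\mathsf x_{w_0c}$ in $\mathcal W^{1/b}_{c/b}$. By (6.2) we have $f_c=\epsilon(w_0)T_{w_0}\Psi$, so the coefficient of $\mathsf x_c$ is $\kappa^{-1}T_{w_0}G_b(\cdot,t^*)$.

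The points $wc$ with $|\alpha(wc)|<b$ for all $\alpha$ represent each class of $\mathcal O_c$ modulo $bQ^\vee$ exactly once. For such $w$ and $a\in\Pi(w)$, write $-wa=(\beta,i)$, so that $i\ge0$. Then
$$0<a(c)=-\beta(wc)-i<b.$$
So (6.2) gives $f_{wc}=\epsilon(w)T_{w^{-1}}^{-1}f_c$, and the theorem follows. ∎

**Example 6.4.** In type $A_1$ take $b=1$, and put $X=x^{\alpha^\vee}$, $S=t^{\alpha^\vee}$ and $\tau=k^{-2}$. Treating $S$ as a variable,
$$G_1(x,t^*)=1+q^{-1}\bigl((X+1-\tau)(S+1-\tau)+\tau X^{-1}S^{-1}\bigr)+O(q^{-2}).$$
The terms $w=s_1,\ s_0,\ s_1s_0,\ s_1s_0s_1$ of (1.2), together with $\mathrm{ct}(\Delta^{-1})=1+(1-\tau)^2q^{-1}+\cdots$, give $-k^{-1}$ times this expression, as Theorem 1.3 predicts.

## 7. Cherednik eigenfunctions at integral level

This section proves Theorem 1.4.

*Proof of (1).* Choose $c^\circ\in C_+$ and let $M=\mathcal P^{(c^\circ)}_{t_c}$. It has the $\mathcal P$-basis $x^{uc^\circ}=T_ux^{c^\circ}$ $(u\in W_0)$. By (2.6), there is a surjection $M\to\mathcal P^{(c)}_{\mathfrak t}$ of $\mathbb H$-modules that sends $x^{c^\circ}$ to $x^c$. Choose a preimage $\tilde f$ of $x^y$, and define $\sigma^\ell$ on $M$ by (4.2).

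In the given basis, the entries of the matrices of the $\sigma(s_j)$ have norms bounded independently of $\xi$. For $w=\tau(\mu)v$ and fixed $\xi$ we therefore have
$$|\sigma^\ell(w)\tilde f|_\xi\le\exp\bigl(-\ell\|\mu\|^2/2+O(1+\|\mu\|)\bigr).$$
Apply Lemma 4.2 to the action of $\mathbb H$ conjugated by $\theta^\ell$. It shows that the average (1.2) of $\tilde f$ is an entire element $\sum_{z\in W_0c^\circ}f_zx^z$. After division by $\theta^\ell$, this element is anti-invariant for the original action on $M$.

By (2.5),
$$T_ix^z=x^{s_iz}\quad(\alpha_i(z)>0),\qquad T_0x^z=t_z^{\varphi^\vee}x^{s_\varphi z}\quad(\varphi(z)<0).$$
By Lemma 4.4, anti-invariance is thus equivalent to the relations (4.4) for the functions $f_z/\theta^\ell$. Lemma 4.5 now applies with $\Psi_y=f_{w_0c^\circ}$. The $T_v$ with $v\in W_0$ commute with $\theta$. Projecting to $\mathcal P^{(c)}_{\mathfrak t}$ gives the stated formula. ∎

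*Proof of (2).* If $c\in C_+$, we may take $M=\mathcal P^{(c)}_{\mathfrak t}$. Lemmas 4.4 and 4.5 are equivalences. They identify the entire anti-invariants of level $\ell$ with the entire solutions of the eigenvalue equations.

The set $\mathcal O_c\cap\ell\overline C_+=\mathcal O_c\cap\ell C_+$ has $\ell^r$ points, one in each alcove contained in $\ell C_+$. By Lemma 4.3(2), an anti-invariant is determined by its coefficients at these points. By Lemma 4.3(1), the matrix of these coefficients for the $Z_y^\ell$ has a determinant of absolute value one. Hence the $\mathcal W^\ell_y$ form a basis of the anti-invariants. ∎
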